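\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\fF{{\mathfrak F}}
\def\var{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Law}[1]{\mathcal{L}_{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A Short Proof of the Averaging Principles]{A Short Proof of the Averaging Principles for McKean--Vlasov Stochastic Reaction--Diffusion Equations}
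\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three averaging principles of Chen, Cheng and Liu for distribution-dependent stochastic reaction--diffusion equations on $\T^d$, $d\le3$: convergence on finite intervals, convergence of the bounded entire solutions, and convergence of the pullback attractors in the Wasserstein space. The proof rests on two estimates. One is an energy inequality for the error, corrected by the primitive of the oscillation. The other shows that a single compact set of laws attracts all bounded sets exponentially fast. The argument also weakens the hypotheses. Square-integrable initial data suffice in the first theorem, and one of the two dissipativity conditions in the third can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the first and second Bogolyubov theorems and the global averaging principle that Chen, Cheng and Liu \cite[Theorems 2.3--2.5]{CCL} obtained for the McKean--Vlasov equation
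\begin{equation}\label{eq:osc}
du_\var=\Bigl[Au_\var-\gamma\Bigl(\frac t\var\Bigr)N(u_\var)
+f\Bigl(\frac t\var,u_\var,\Law{u_\var(t)}\Bigr)\Bigr]dt
+g\Bigl(\frac t\var,u_\var,\Law{u_\var(t)}\Bigr)dW_t
\end{equation}
on $\T^d$, $d\le3$. Here $0<\var\le1$, $A=\Delta-\lambda I$ with $\lambda>0$, $N(u)$ is the cubic term $|u|^2u$ minus its spatial mean, and $\Law{\xi}$ is the law of $\xi$. All three theorems compare \eqref{eq:osc}, as $\var\to0$, with the averaged equation
\begin{equation}\label{eq:avg}
d\bar u=\bigl[A\bar u-\bar\gamma N(\bar u)+\bar f(\bar u,\Law{\bar u(t)})\bigr]dt
+\bar g(\bar u,\Law{\bar u(t)})\,dW_t .
\end{equation}

The method of averaging is due to Krylov and Bogolyubov (see \cite{BM}), and its stochastic form to Khasminskii \cite{Kh}. For stochastic evolution equations with oscillating coefficients, see \cite{SV,MSV}. Results of all three types were proved without law dependence by Cheng and Liu \cite{ChengLiu} for monotone equations, and by Cheng, Liu and R\"ockner \cite{CLR} for the complex Ginzburg--Landau equation. Attractors for the laws of McKean--Vlasov reaction--diffusion equations are studied in \cite{SSLW,LiuLi}, and weak averaging for McKean--Vlasov Navier--Stokes equations in \cite{ChenLiu}. We now describe what changes in each of the three proofs of \cite{CCL}.

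First, the finite-time theorem is proved in \cite{CCL} from the mild formula. That proof uses estimates on time increments, a discretization with mesh $\sqrt\var$, heat-kernel bounds, a stopping time for the cubic term, and a singular Gronwall lemma. We instead evaluate the oscillating part of the drift along $\bar u$, call its primitive $r$, and apply It\^o's formula to $\|u_\var-\bar u-r\|^2$. The cubic term then has a favorable sign, up to an error proportional to $r$. Because $\bar u$ does not depend on $\var$, the convergence $r\to0$ is a Riemann--Lebesgue lemma and needs no regularity in time. The result holds for all initial data in $L^2(\Omega;H)$, in place of $L^4(\Omega;V)$.

Second, the whole-line theorem includes a bound on fourth moments in $H^1$, which is reached in \cite[Lemma A.4]{CCL} through a chain of moment estimates. We use the single Lyapunov function
\[
Z=1+\|u\|^2+\eta\min\{t,1\}\,\|u\|_V^2,\qquad \eta>0\text{ small}.
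\]
It shows that for suitable $p>1$ and $R>0$ the compact set
\[
\cK=\bigl\{\mu\in\cP_2(H):\mu(\|\cdot\|_V^{2p})\le R\bigr\}
\]
attracts every bounded set of laws (Proposition~\ref{prop:K}). With $p=2$ this gives the moment bound. Convergence on $\R$ then follows from one step of the contraction.

Third, the same set $\cK$ replaces the separate proofs of absorption, tightness and uniform integrability in \cite[Section 4]{CCL}. All the attractors lie in $\cK$, so their convergence is a triangle inequality. Under the hypotheses of \cite{CCL} one can take $p=2$. The elements of the attractors therefore have uniformly bounded fourth moments in $V$, and the mismatch of moments described there as the main difficulty does not occur. Taking $p$ close to $1$ removes the hypothesis $2(\lambda_1+\lambda)>c_1+2L_g^2$.

Several ingredients are borrowed. Subtracting a primitive is a form of the Krylov--Bogolyubov substitution \cite{BM}, and the reduction to step functions goes back to Krasnosel'skii and Krein \cite{KK}. Averaging within the monotone framework is carried out in \cite{ChengLiu}. Approximating the initial law by regular ones, and splitting according to the size of the initial datum, are ideas from \cite[Lemmas 4.12 and 4.7]{CCL}. The time weight in $Z$ is the usual device for parabolic smoothing. Moments of order larger than two are used for related purposes in \cite{CLR,ChenLiu,LiuLi}. In particular, \cite{ChenLiu} needs only one dissipativity condition, for weak attraction of sets on which such a moment is bounded. The final deductions follow classical patterns: see \cite{SVM,MSV} for averaging under a stability condition, \cite{CV} for attractors as sets of complete trajectories, and \cite{HV} for their convergence. The simplification comes from Lemma~\ref{lem:comp} and Proposition~\ref{prop:K}. No result of \cite{CCL} is used.

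Section 2 contains the hypotheses and statements. The two estimates and the Bogolyubov theorems are proved in Section 3, and attractors are treated in Section 4. The appendix proves well-posedness, which needs some care because $\gamma$ may vanish.

\medskip
\noindent\textbf{Notation.} Functions on $\T^d$ are real-valued. Let $P_0$ subtract the spatial mean, and put $H=P_0L^2(\T^d)$, $V=H\cap H^1(\T^d)$ and $D(A)=H\cap H^2(\T^d)$. We write $\|\cdot\|$ and $\ip{\cdot,\cdot}$ for the norm and inner product of $H$. If $\lambda_1>0$ is the Poincar\'e constant, then
\[
\|x\|_V^2:=\|\nabla x\|^2+\lambda\|x\|^2\ge\kappa\|x\|^2,\qquad \kappa:=\lambda_1+\lambda .
\]
Extended by $+\infty$, the norm $\|\cdot\|_V$ is lower semicontinuous on $H$. Let $S(t)=e^{tA}$. The map $N(x)=P_0(x^3)$ satisfies, for $x,y\in V$ and $z\in D(A)$,
\begin{gather}
\ip{N(x)-N(y),x-y}\ge0,\qquad
\ip{N(z),-Az}=\int_{\T^d}(3z^2|\nabla z|^2+\lambda z^4)\ge0,\label{eq:sign}\\
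\|N(x)-N(y)\|\le C(\|x\|_V^2+\|y\|_V^2)\|x-y\|_V,\label{eq:cube}
\end{gather}
the last inequality because $V\subset L^6(\T^d)$. For an operator $G$, the symbols $\|G\|$ and $\|G\|_V$ denote its Hilbert--Schmidt norms in $L_2(U,H)$ and $L_2(U,V)$.

The space $\cP_2(H)$ consists of the laws with $|\mu|^2:=\mu(\|\cdot\|^2)<\infty$ and carries the quadratic Wasserstein distance $W_2$. The pair $(\cP_2(V),W_{2,V})$ is defined likewise. We set $\dist(B_1,B_2)=\sup_{\mu\in B_1}\inf_{\nu\in B_2}W_2(\mu,\nu)$. Inequalities between stochastic differentials are meant in integrated form.

\section{Statement of Main Results}

Fix a stochastic basis $(\Omega,\cF,\{\cF_t\}_{t\in\R},\P)$ with the usual conditions, carrying a two-sided cylindrical Wiener process $W$ on a separable Hilbert space $U$. The \emph{symbol} of \eqref{eq:osc} is the triple $F_0=(\gamma,f,g)$. Here $\gamma\in C_b(\R,[0,\infty))$, and $f,g$ are measurable maps from $\R\times H\times\cP_2(H)$ to $H$ and $L_2(U,H)$.

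A \emph{solution} on $[0,T]$ is a mild solution that is adapted, has continuous paths in $H$, and satisfies
\[
\|u\|_{\cE_T}^2:=\E\sup_{t\le T}\|u(t)\|^2+\E\int_0^T\|u(t)\|_V^2\,dt<\infty .
\]
The integral of the cubic term in the mild formula converges in $L^1(\T^d)$, since $\|x\|_{L^3}^3\le C\|x\|\|x\|_V^2$. Solutions on other intervals are defined in the same way. An \emph{entire} solution is a solution on every compact interval, and it is \emph{bounded} if $\sup_{t\in\R}\E\|u(t)\|^2<\infty$.

\subsection{Assumptions}

The hypotheses are those of \cite{CCL}, with the three moduli in (H3) replaced by their maximum. Each is required for all $t,a\in\R$, $T>0$, $x,y\in H$ and $\mu,\nu\in\cP_2(H)$.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=2.7em]
\item $\|f(t,0,\delta_0)\|\le K_f$ and $\|f(t,x,\mu)-f(t,y,\nu)\|\le L_f(\|x-y\|+W_2(\mu,\nu))$.
\item $\|g(t,0,\delta_0)\|\le K_g$ and $\|g(t,x,\mu)-g(t,y,\nu)\|\le L_g(\|x-y\|+W_2(\mu,\nu))$. For $x,y\in V$ and $\mu,\nu\in\cP_2(V)$, the same bounds hold with $\|\cdot\|_V$, $W_{2,V}$ and constants $K_g'$, $L_g'$.
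\item There is a function $\omega$ with $\omega(T)\to0$ as $T\to\infty$ such that
\begin{align*}
\Bigl|\frac1T\int_a^{a+T}(\gamma(s)-\bar\gamma)\,ds\Bigr|&\le\omega(T),\\
\Bigl\|\frac1T\int_a^{a+T}(f(s,x,\mu)-\bar f(x,\mu))\,ds\Bigr\|&\le\omega(T)(1+\|x\|+|\mu|),\\
\frac1T\int_a^{a+T}\|g(s,x,\mu)-\bar g(x,\mu)\|^2\,ds&\le\omega(T)(1+\|x\|^2+|\mu|^2).
\end{align*}
\item $2\ip{f(t,x,\mu),x}+\|g(t,x,\mu)\|^2\le c_0+c_1\|x\|^2+c_2|\mu|^2$, where $c_0,c_2\ge0$ and $c_1\in\R$.
\end{enumerate}
Conditions (H1)--(H3) are in force throughout, and (H4) is assumed only where stated. Since $\gamma$ is bounded and $f,g$ grow at most linearly, we may take $\omega$ bounded.

Let $\sigma_\tau$ translate a symbol by $\tau$ in time. The hull $\cH(F_0)$ is the closure of $\{\sigma_\tau F_0:\tau\in\R\}$ under uniform convergence on bounded subsets of $\R\times H\times\cP_2(H)$. Let $\fF$ be the class of all symbols that satisfy the hypotheses in force with the same constants, the same bound on $\gamma$, the same $\omega$ and the same averages as $F_0$. The components of any $F\in\fF$ are again written $(\gamma,f,g)$. Constants $C$ never depend on $\var$ or on $F\in\fF$.

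\begin{rem}\label{rem:class}
The class $\fF$ is invariant under translation and contains both $\cH(F_0)$ and $\bar F=(\bar\gamma,\bar f,\bar g)$. Indeed, each inequality in (H1), (H2) and (H4) confines the values of $(f,g)$ at one or two given points $(x,\mu)$ to a closed convex set, so it survives time averages and limits. Condition (H3) survives limits that are locally uniform in time, and it is trivial for $\bar F$. Thus \eqref{eq:avg} is the case $F=\bar F$ of \eqref{eq:osc} and needs no separate treatment.
\end{rem}

\subsection{Main results}

Write $u_\var(t;s,\xi,F)$ for the solution with symbol $F\in\fF$ that starts at time $s$ from $\xi\in L^2(\Omega,\cF_s;H)$. For $\mu=\Law\xi$, define the averaging error
\[
e_{\var,T}(\mu):=\sup_{F\in\fF}\Bigl(\E\sup_{0\le t\le T}\|u_\var(t;0,\xi,F)-u_\var(t;0,\xi,\bar F)\|^2\Bigr)^{1/2}.
\]
Lemma~\ref{lem:wp} shows that these objects are well defined. We begin with the first Bogolyubov theorem.

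\begin{thm}\label{thm:T}
Assume \textup{(H1)--(H3)} and let $T>0$. Then $e_{\var,T}\to0$ as $\var\to0$, uniformly on compact subsets of $\cP_2(H)$. In particular, the solutions of \eqref{eq:osc} and \eqref{eq:avg} with a common initial value in $L^2(\Omega,\cF_0;H)$ satisfy
\[
\lim_{\var\to0}\E\sup_{0\le t\le T}\|u_\var(t)-\bar u(t)\|^2=0 .
\]
\end{thm}

The second Bogolyubov theorem reads as follows.

\begin{thm}\label{thm:R}
Assume \textup{(H1)--(H3)} and $\kappa>2L_f+2L_g^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is exactly one bounded entire solution $u_\var$ of \eqref{eq:osc}. With improper integrals converging in $L^2(\Omega;H)$,
\begin{align*}
u_\var(t)={}&\int_{-\infty}^tS(t-s)\bigl[-\gamma(s/\var)N(u_\var(s))+f(s/\var,u_\var(s),\Law{u_\var(s)})\bigr]ds\\
&+\int_{-\infty}^tS(t-s)\,g(s/\var,u_\var(s),\Law{u_\var(s)})\,dW_s .
\end{align*}
\item There is exactly one bounded entire solution $\bar u$ of \eqref{eq:avg}. It satisfies the same formula with $\bar\gamma,\bar f,\bar g$.
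\item The moments $\E\|u_\var(t)\|_V^4$ and $\E\|\bar u(t)\|_V^4$ are bounded uniformly in $t\in\R$ and $0<\var\le1$, and
\[
\lim_{\var\to0}\sup_{t\in\R}\E\|u_\var(t)-\bar u(t)\|^2=0 .
\]
\end{enumerate}
\end{thm}

For the global averaging principle, put
\[
\Phi^\var(t,F,\Law\xi):=\Law{u_\var(t;0,\xi,F)},\qquad
\bar P_t^*:=\Phi^\var(t,\bar F,\cdot),\qquad
\sigma_t^\var:=\sigma_{t/\var}.
\]
The map $\bar P_t^*$ does not depend on $\var$. Attractors are understood as in Definition~\ref{def:attr}.

\begin{thm}\label{thm:A}
Assume \textup{(H1)--(H4)} and $2\kappa>c_1+c_2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0<\var\le1$, the cocycle $\Phi^\var$ over $\sigma^\var$ has a pullback attractor $\{\cA^\var(F)\}_{F\in\cH(F_0)}$ for the bounded subsets of $\cP_2(H)$.
\item The semigroup $\{\bar P_t^*\}_{t\ge0}$ has a global attractor $\bar\cA$ in $\cP_2(H)$.
\item $\displaystyle\lim_{\var\to0}\sup_{F\in\cH(F_0)}\dist(\cA^\var(F),\bar\cA)=0$.
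\end{enumerate}
\end{thm}

\subsection{An illustrative model}

A linear equation shows that the remaining dissipativity condition cannot be relaxed.

\begin{exam}
Let $\lambda_1$ be the first eigenvalue of $-\Delta$ on $H$, with unit eigenfunction $\phi$. Take $U=\R$, $\gamma=0$, $f=0$ and $g(t,x,\mu)=Lx$ with $L>0$. Then $L_g=L$, $c_1=L^2$ and $c_2=0$. Theorem~\ref{thm:A} applies when $L^2<2\kappa$, while \cite[Theorem 2.5]{CCL} requires $3L^2<2\kappa$. The solution
\[
u(t)=\exp\bigl(LW_t-(\kappa+L^2/2)t\bigr)\phi
\]
tends to $0$ almost surely, and $\E\|u(t)\|^2=e^{(L^2-2\kappa)t}$. If $L^2\ge2\kappa$, its laws have no limit point in $\cP_2(H)$ as $t\to\infty$, so there is no attractor.
\end{exam}

\section{The first and second Bogolyubov theorems}

We first prove the estimates on which all three theorems depend. For $F\in\fF$ and a process $v$, abbreviate the drift and diffusion of \eqref{eq:osc} as
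\[
B_F(v)=Av-\gamma(t/\var)N(v)+f(t/\var,v,\Law{v(t)}),\qquad
G_F(v)=g(t/\var,v,\Law{v(t)}).
\]
Call a process \emph{regular} if its paths lie in $C([0,T];V)\cap L^2(0,T;D(A))$. By \eqref{eq:cube}, a regular solution is an It\^o process in $H$, with $du=B_F(u)\,dt+G_F(u)\,dW$.

We use It\^o's formula for the $V$-norm in the following form, which is \cite[Theorem 4.2.5]{LR} for the triple $D(A)\subset V\subset H$, after localization. If $u$ is regular, $du=b\,dt+G\,dW$, and $\int_0^T(\|b\|^2+\|G\|_V^2)\,dt<\infty$ almost surely, then
\begin{equation}\label{eq:itoV}
d\|u\|_V^2=\bigl(2\ip{b,-Au}+\|G\|_V^2\bigr)dt+2\ip{u,G\,dW}_V .
\end{equation}
The estimates are stated with initial time $0$. They hold for any initial time, since $\fF$ is translation invariant.

\subsection{A priori and continuity estimates}

The first lemma gives continuous dependence on the initial value and on the symbol at once.

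\begin{lem}\label{lem:comp}
Let $u,v$ be regular solutions on $[0,T]$ with symbols $F,F'\in\fF$. Put $w=u-v$ and
\begin{gather*}
r(t)=\int_0^t\bigl(B_F(v)-B_{F'}(v)\bigr)ds,\qquad q=G_F(v)-G_{F'}(v),\\
J=B_F(u)-B_F(v).
\end{gather*}
Then
\begin{equation}\label{eq:comp}
\|w\|_{\cE_T}^2\le C_T\,\E\Bigl[\|w(0)\|^2+\sup_{t\le T}\|r\|^2+\int_0^T\bigl(\|q\|^2+\|J\|\,\|r\|\bigr)dt\Bigr].
\end{equation}
If $F=F'$, then with $\rho:=2\kappa-4L_f-4L_g^2\in\R$,
\begin{equation}\label{eq:lip}
\|w\|_{\cE_T}^2\le C_T\,\E\|w(0)\|^2,\qquad
\E\|w(t)\|^2\le e^{-\rho t}\,\E\|w(0)\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Theta$ be the expectation on the right of \eqref{eq:comp}, which we may suppose finite. The process $y=w-r$ satisfies $dy=J\,dt+\Sigma\,dW$, where $\Sigma=G_F(u)-G_F(v)+q$. Set $\ell=\|w\|+(\E\|w\|^2)^{1/2}$. By \eqref{eq:sign}, (H1) and (H2),
\[
\ip{J,w}\le-\|w\|_V^2+L_f\ell\|w\|,\qquad \|\Sigma\|\le L_g\ell+\|q\| .
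\]
It\^o's formula therefore gives
\begin{equation}\label{eq:energy}
\begin{aligned}
d\|y\|^2+2\|w\|_V^2\,dt\le{}&\bigl[2L_f\ell\|w\|+(L_g\ell+\|q\|)^2+2\|J\|\,\|r\|\bigr]dt\\
&+2\ip{y,\Sigma\,dW}.
\end{aligned}
\end{equation}
By the Burkholder--Davis--Gundy inequality, the expected supremum of the martingale on $[0,t]$ is at most $\frac12\E\sup_{s\le t}\|y\|^2+C\,\E\int_0^t\|\Sigma\|^2ds$. Since $\E\ell^2\le4\E\|w\|^2$ and $w=y+r$, we get
\[
\|w\|_{\cE_t}^2\le C\Theta+C\int_0^t\E\|w(s)\|^2\,ds .
\]
Gronwall's lemma yields \eqref{eq:comp}.

If $F=F'$, then $r$ and $q$ vanish, which gives the first bound in \eqref{eq:lip}. The bracket in \eqref{eq:energy} then has expectation at most $(4L_f+4L_g^2)\E\|w\|^2$, which gives the second.
\end{proof}

The next lemma is proved in the appendix.

\begin{lem}\label{lem:wp}
For $F\in\fF$ and $\xi\in L^2(\Omega,\cF_0;H)$ there is a unique solution $u_\var(\cdot\,;0,\xi,F)$. It is regular if $\xi\in L^2(\Omega;V)$. Any two solutions with the same symbol satisfy \eqref{eq:lip}. The joint law of $u_\var(\cdot\,;0,\xi,F)$ and $u_\var(\cdot\,;0,\xi,F')$ is determined by $\var$, $F$, $F'$ and $\Law\xi$, whatever the stochastic basis.
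\end{lem}

By the last assertion, we may enlarge $\cF_0$ to realize any initial law or coupling. By \eqref{eq:lip}, it will be enough to compute with initial values in $L^\infty(\Omega;V)$. These are dense, because
\begin{equation}\label{eq:dense}
\xi_n:=\mathbf 1_{\{\|\xi\|\le n\}}S(1/n)\xi\longrightarrow\xi\quad\text{in }L^2(\Omega;H).
\end{equation}

For a regular solution $u$, put $X=\|u\|_V^2$ and $G=G_F(u)$. From \eqref{eq:itoV}, \eqref{eq:sign}, (H1), (H2) and $2\ip{f,-Au}\le\|f\|^2+\|Au\|^2$ we obtain
\begin{equation}\label{eq:X}
\begin{gathered}
dX\le\bigl[-\|Au\|^2+C(1+X+\E X)\bigr]dt+2\ip{u,G\,dW}_V,\\
\|G\|_V^2\le C(1+X+\E X).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:mom}
If $\xi\in L^\infty(\Omega,\cF_0;V)$ and $k\ge1$, then $u=u_\var(\cdot\,;0,\xi,F)$ satisfies
\[
\sup_{t\le T}\E\|u(t)\|_V^{2k}+\E\int_0^T\|Au\|^2\,dt\le C_{k,T,\xi}.
\]
\end{lem}

\begin{proof}
The function $\E X$ is integrable on $[0,T]$ by the definition of a solution. Localizing in \eqref{eq:X} and using Fatou's lemma gives
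\[
\E X(t)+\E\int_0^t\|Au\|^2ds\le\E X(0)+C\int_0^t(1+\E X)\,ds .
\]
Gronwall's lemma settles the case $k=1$. Now that $\E X$ is bounded, \eqref{eq:X} and It\^o's formula show that $e^{-\beta t}(1+X)^k$ is a nonnegative local supermartingale on $[0,T]$ for a large $\beta=\beta_{k,T,\xi}$. Its expectation is therefore at most $\E(1+\|\xi\|_V^2)^k$.
\end{proof}

All the information we need about large times is in the following estimate.

\begin{prop}\label{prop:K}
Assume \textup{(H4)}, and let $p>1$ satisfy
\begin{equation}\label{eq:p}
c:=\max\{0,\ c_1+c_2,\ c_1+2(p-1)L_g^2\}<2\kappa .
\end{equation}
There are $R,C,\alpha>0$ such that $\cK=\{\mu\in\cP_2(H):\mu(\|\cdot\|_V^{2p})\le R\}$ is compact and
\begin{equation}\label{eq:K}
\dist\bigl(\Phi^\var(t,F,\mu),\cK\bigr)^2\le Ce^{-\alpha t}|\mu|^2
\end{equation}
for all $t\ge1$, $\mu\in\cP_2(H)$, $F\in\fF$ and $0<\var\le1$.
\end{prop}

\begin{proof}
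A tight set of laws under which $\|\cdot\|^2$ is uniformly integrable is relatively compact in $\cP_2(H)$, by Prokhorov's theorem and \cite[Theorem 6.9]{Vi}. For any $R$, the set $\cK$ has both properties, because $V\subset H$ is compact and $p>1$. It is closed by lower semicontinuity, hence compact.

Both sides of \eqref{eq:K} are continuous in $\mu$, so we may take $\mu=\Law\xi$ with $\xi\in L^\infty(\Omega,\cF_0;V)$. By Lemma~\ref{lem:mom}, the stochastic integrals below are then martingales. Let $u$ be the solution, let $X,G$ be as in \eqref{eq:X}, and put
\[
Y=\|u\|^2,\qquad\theta(t)=\eta\min\{t,1\},\qquad Z=1+Y+\theta X .
\]
Until $\eta\in(0,1]$ is fixed, the constants $C$ do not depend on it. By (H4) and \eqref{eq:sign},
\[
dY\le\bigl[-2X+c_0+c_1Y+c_2\E Y\bigr]dt+2\ip{u,G\,dW}.
\]
Combining this with \eqref{eq:X} and $0\le\theta,\theta'\le\eta$, we find
\begin{equation}\label{eq:Z}
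dZ\le\bigl[-(2-C\eta)X+c_1Y+c_2\E Y+C\theta\,\E X+C\bigr]dt+dM,
\end{equation}
where $dM=2\ip{u,G\,dW}+2\theta\ip{u,G\,dW}_V$. By (H2), $\|G\|^2\le(1+\eta)L_g^2Y+C_\eta(1+\E Y)$. The Cauchy--Schwarz inequality for $\ip{\cdot,\cdot}+\theta\ip{\cdot,\cdot}_V$, with $Y\le X/\kappa$, thus gives
\[
d\ip M\le4Z\bigl(\|G\|^2+\theta\|G\|_V^2\bigr)dt\le4Z\bigl(L_g^2Y+C\eta X+C_\eta\E Z\bigr)dt .
\]
The second-order term in $dZ^p$ is $\frac12p(p-1)Z^{p-2}d\ip M$. Hence
\begin{equation}\label{eq:Zp}
dZ^p\le pZ^{p-1}\bigl[-(2-C\eta)X+cY+C_\eta\E Z\bigr]dt+pZ^{p-1}dM .
\end{equation}
We have $cY\le(c/\kappa)X$ with $c/\kappa<2$, and $Z-1\le(1+1/\kappa)X$. So we can fix $\eta$ and $\alpha>0$ so small that the bracket in \eqref{eq:Z} has expectation at most $-2\alpha\E Z+C$, and the bracket in \eqref{eq:Zp} is at most $-2\alpha Z+C\,\E Z$.

Since $Z(0)=1+\|\xi\|^2$, the first of these bounds gives $\E Z(t)\le C+e^{-2\alpha t}|\mu|^2$. The second, with Young's inequality, then gives
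\[
dZ^p\le\bigl[-p\alpha Z^p+C+Ce^{-2p\alpha t}|\mu|^{2p}\bigr]dt+pZ^{p-1}dM .
\]
Multiply by $e^{p\alpha t}$, integrate, and condition on $\cF_0$. The result is
\begin{equation}\label{eq:cond}
\E\bigl[Z(t)^p\mid\cF_0\bigr]\le C(1+\zeta)^p,\qquad\zeta:=e^{-\alpha t}\bigl(\|\xi\|^2+|\mu|^2\bigr).
\end{equation}

Now let $t\ge1$, so that $\theta(t)=\eta$, and set $\tilde u=\mathbf 1_{\{\zeta\le1\}}u(t)$. As $\zeta$ is $\cF_0$-measurable, \eqref{eq:cond} shows that $\E\|\tilde u\|_V^{2p}\le C(2/\eta)^p=:R$. Thus $\Law{\tilde u}\in\cK$. By Jensen's inequality, \eqref{eq:cond} also gives $\E[Z(t)\mid\cF_0]\le C(1+\zeta)$. Therefore
\[
\E\|u(t)-\tilde u\|^2\le C\,\E\bigl[\mathbf 1_{\{\zeta>1\}}(1+\zeta)\bigr]\le2C\,\E\zeta=4Ce^{-\alpha t}|\mu|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of the first Bogolyubov theorem}

The oscillation is handled by a lemma of Riemann--Lebesgue type.

\begin{lem}\label{lem:RL}
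Fix $v,z\in L^2(\Omega\times(0,T);H)$. For $F\in\fF$, put
\begin{align*}
r(t)&=\int_0^t\bigl[f(s/\var,v,\Law{v(s)})-\bar f(v,\Law{v(s)})-(\gamma(s/\var)-\bar\gamma)z\bigr]ds,\\
q(t)&=g(t/\var,v,\Law{v(t)})-\bar g(v,\Law{v(t)}).
\end{align*}
Then $\E\sup_{t\le T}\|r\|^2+\E\int_0^T\|q\|^2dt\to0$ as $\var\to0$, uniformly in $F\in\fF$.
\end{lem}

\begin{proof}
By (H1) and (H2), the square root of this quantity is a Lipschitz function of $(v,z)$ in $L^2$, with a constant independent of $\var$ and $F$. So it suffices to treat a dense set of pairs. Suppose that $[0,T]$ is divided into finitely many intervals, and that on the $j$th one $(v,z)$ equals a fixed $(v_j,z_j)\in L^2(\Omega;H\times H)$. Applying (H3) on each interval, or on its part in $[0,t]$, gives
\[
\sup_{t\le T}\|r\|\le\delta_\var\sum_jm_j,\qquad
\int_0^T\|q\|^2dt\le\delta_\var\sum_jm_j^2,
\]
where $m_j=1+\|v_j\|+|\Law{v_j}|+\|z_j\|\in L^2(\Omega)$ and
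\[
\delta_\var=\sup_{0<h\le T}h\,\omega(h/\var)\le\sqrt\var\,\sup\omega+T\sup_{s\ge\var^{-1/2}}\omega(s)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
First let $\xi\in L^\infty(\Omega,\cF_0;V)$. Apply Lemma~\ref{lem:comp} to $u=u_\var(\cdot\,;0,\xi,F)$ and to the averaged solution $v=\bar u$ with $\bar u(0)=\xi$. By \eqref{eq:cube} and Lemma~\ref{lem:mom} with $k=3$, both $J$ and $N(\bar u)$ are bounded in $L^2(\Omega\times(0,T);H)$, uniformly in $\var$ and $F$. The processes $r,q$ are those of Lemma~\ref{lem:RL} for the fixed pair $(\bar u,N(\bar u))$. Hence the right side of \eqref{eq:comp} tends to $0$ uniformly in $F$. That is, $e_{\var,T}(\Law\xi)\to0$.

Next, \eqref{eq:lip} applied to an optimal coupling gives
\[
e_{\var,T}(\mu)\le e_{\var,T}(\nu)+C_TW_2(\mu,\nu).
\]
The functions $e_{\var,T}$ are thus uniformly Lipschitz, and by \eqref{eq:dense} they tend to $0$ on a dense set. They therefore tend to $0$ uniformly on compact sets.
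\end{proof}

\subsection{Proof of the second Bogolyubov theorem}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
The hypothesis says that $\rho>0$. For every $\iota>0$, (H1), (H2) and Young's inequality imply (H4) with
\[
c_1=3L_f+2L_g^2+\iota,\qquad c_2=L_f+2L_g^2+\iota
\]
and some $c_0$. For small $\iota$ we have $c_1+2L_g^2\le c_1+c_2<2\kappa$. So Proposition~\ref{prop:K} applies with $p=2$.

Let $F$ be $F_0$ or $\bar F$, and put $u^n=u_\var(\cdot\,;-n,0,F)$. Taking $\mu=\delta_0$ in \eqref{eq:K} shows that $\Law{u^n(t)}\in\cK$ for $t\ge1-n$. For integers $k>n$ and $t\ge-n$, \eqref{eq:lip} then gives
\[
\E\|u^k(t)-u^n(t)\|^2\le e^{-\rho(t+n)}\E\|u^k(-n)\|^2\le Ce^{-\rho(t+n)} .
\]
Thus $u^n(t)$ converges in $L^2(\Omega;H)$ to some $u(t)$. By \eqref{eq:lip} again, $u(t)=u_\var(t;s,u(s),F)$ for all $s\le t$, so $u$ is an entire solution. Its laws lie in the closed set $\cK$, which proves boundedness and the moment bound in (iii).

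The difference of two bounded entire solutions satisfies $\E\|w(t)\|^2\le Ce^{-\rho(t-s)}$ for all $s\le t$, so it vanishes. Now let $s\to-\infty$ in the mild formula on $[s,t]$. Since $\|S(t)x\|\le e^{-\kappa t}\|x\|$, the term $S(t-s)u(s)$ tends to $0$ and the stochastic integral converges, both in $L^2(\Omega;H)$. The remaining integral then converges too. This proves (i) and (ii).

Finally, let $d_\var=\sup_{t\in\R}\|u_\var(t)-\bar u(t)\|_{L^2(\Omega;H)}$, which is finite. Fix $a\in\R$ and consider $\chi=u_\var(a+1;a,\bar u(a),F_0)$. By \eqref{eq:lip}, the distance in $L^2(\Omega;H)$ from $\chi$ to $u_\var(a+1)$ is at most $e^{-\rho/2}d_\var$. Its distance to $\bar u(a+1)$ is at most $e_{\var,1}(\Law{\bar u(a)})$, because $\sigma_a^\var F_0\in\fF$. Taking the supremum over $a$ gives
\[
d_\var\le e^{-\rho/2}d_\var+\sup_{\cK}e_{\var,1}.
\]
As $\cK$ is compact, Theorem~\ref{thm:T} shows that $d_\var\to0$.
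\end{proof}

\section{Attractors in the Space of Probability Measures}

In this section we assume (H4) with $2\kappa>c_1+c_2$. Since $c_2\ge0$, condition \eqref{eq:p} holds for $p$ close to $1$. Fix any $p$ that satisfies it, and let $\cK$ be the set from Proposition~\ref{prop:K}.

\subsection{Cocycle and existence of attractors}

By Lemma~\ref{lem:wp}, each map $\Phi^\var(t,F,\cdot)$ is continuous, $\Phi^\var(0,F,\cdot)$ is the identity, and
\[
\Phi^\var(t+s,F,\mu)=\Phi^\var\bigl(t,\sigma_s^\var F,\Phi^\var(s,F,\mu)\bigr),\qquad s,t\ge0 .
\]
Thus $\Phi^\var$ is a continuous cocycle over $\sigma^\var$, and $\bar P_t^*$ is a semigroup.

\begin{de}\label{def:attr}
Nonempty compact sets $\cA(F)\subset\cP_2(H)$, indexed by a translation-invariant set of symbols, form a \emph{pullback attractor} if
\[
\Phi^\var(t,F,\cA(F))=\cA(\sigma_t^\var F)\quad(t\ge0),\qquad
\lim_{t\to\infty}\dist\bigl(\Phi^\var(t,\sigma_{-t}^\var F,B),\cA(F)\bigr)=0
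\]
for every $F$ and every bounded $B\subset\cP_2(H)$. For the single symbol $\bar F$, this is the definition of a \emph{global attractor} of $\bar P_t^*$.
\end{de}

A \emph{complete trajectory} for $F$ is a map $\mu:\R\to\cP_2(H)$ with $\mu(s+t)=\Phi^\var(t,\sigma_s^\var F,\mu(s))$ for all $s\in\R$ and $t\ge0$.

\begin{prop}\label{prop:attr}
The sets
\[
\cA^\var(F):=\{\mu(0):\mu\text{ is a complete trajectory for }F\text{ with values in }\cK\},
\]
$F\in\fF$, form a pullback attractor.
\end{prop}

\begin{proof}
Shifting time by $t$ is a bijection between the complete trajectories in $\cK$ for $F$ and those for $\sigma_t^\var F$. This gives invariance.

Let $t_n\to\infty$, let $\{\nu_n\}$ be bounded in $\cP_2(H)$, and put
\[
\mu_n(t)=\Phi^\var(t+t_n,\sigma_{-t_n}^\var F,\nu_n),\qquad t\ge-t_n .
\]
By \eqref{eq:K}, $\dist(\mu_n(t),\cK)\to0$ for every $t$. Since $\cK$ is compact, a diagonal subsequence converges at every negative integer. By continuity of the cocycle, it converges at every $t\in\R$, and the limit is a complete trajectory in $\cK$. So $\mu_n(0)$ has a subsequence converging to a point of $\cA^\var(F)$.

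It follows that $\cA^\var(F)$ is nonempty and pullback attracts bounded sets. By invariance, every sequence in $\cA^\var(F)$ has the form $\mu_n(0)$ with $t_n=n$ and $\nu_n\in\cK$. Hence $\cA^\var(F)$ is also compact.
\end{proof}

\begin{rem}
Two pullback attractors whose unions over $F$ are bounded attract each other, and so they coincide. Hence $\cA^\var(F)$ does not depend on $p$, and it is the attractor of \cite{CCL} under the hypotheses made there. In that case $p=2$ satisfies \eqref{eq:p}, so $\mu(\|\cdot\|_V^4)$ is bounded on the union of all the attractors.
\end{rem}

\subsection{Convergence of attractors}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Remark~\ref{rem:class}, Proposition~\ref{prop:attr} contains (i), and it contains (ii) with $\bar\cA=\cA^\var(\bar F)$, which does not depend on $\var$. For every $T>0$, invariance gives $\cA^\var(F)\subset\Phi^\var(T,\sigma_{-T}^\var F,\cK)$. Therefore
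\[
\sup_{F\in\fF}\dist\bigl(\cA^\var(F),\bar\cA\bigr)\le\sup_{\cK}e_{\var,T}+\dist\bigl(\bar P_T^*\cK,\bar\cA\bigr).
\]
The first term on the right tends to $0$ as $\var\to0$, by Theorem~\ref{thm:T}. The second does not depend on $\var$ and tends to $0$ as $T\to\infty$, by (ii). This proves (iii).
\end{proof}

\appendix
\section{Well-posedness}

We use one fact about the linear equation, namely \cite[Theorem 4.2.4]{LR} for the triple $D(A)\subset V\subset H$. Let $\xi\in L^2(\Omega,\cF_0;V)$, and let $b,G$ be progressively measurable with $\E\int_0^T(\|b\|^2+\|G\|_V^2)\,dt<\infty$. Then
\begin{equation}\label{eq:lin}
dz=(Az+b)\,dt+G\,dW,\qquad z(0)=\xi,
\end{equation}
has a regular solution. Testing against the eigenfunctions of $A$ shows that it is given by the mild formula.

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
In Steps 1--3 we assume $\xi\in L^2(\Omega,\cF_0;V)$. Let $\cV$ be the space of progressively measurable processes in $L^2(\Omega\times(0,T);V)$.

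\emph{Step 1: frozen coefficients.} Given $v\in\cV$, let $z$ solve \eqref{eq:lin} with $b=f(t/\var,v,\Law{v(t)})$ and $G=G_F(v)$. Consider, path by path, the equation
\begin{equation}\label{eq:path}
u(t)=z(t)-\int_0^tS(t-s)\gamma(s/\var)N(u(s))\,ds .
\end{equation}
By \eqref{eq:cube} and $\|S(t)x\|_V\le t^{-1/2}\|x\|$, the contraction principle gives an adapted local solution that is continuous in $V$ and exists until $\|u\|_V$ blows up. Let $\tau_n$ be the first time at which $\|u\|_V\ge n$, or $T$ if there is none. Up to $\tau_n$, the process $u$ solves \eqref{eq:lin} with $b$ replaced by $b-\mathbf 1_{\{t<\tau_n\}}\gamma(t/\var)N(u)$, so it is regular there. By \eqref{eq:itoV} and \eqref{eq:sign},
\[
d\|u\|_V^2\le(\|b\|^2+\|G\|_V^2)\,dt+2\ip{u,G\,dW}_V\qquad\text{on }[0,\tau_n].
\]
The Burkholder--Davis--Gundy inequality bounds $\E\sup_{t\le\tau_n}\|u\|_V^2$ independently of $n$. Hence there is no blow-up, and $\Gamma v:=u$ is a regular process with $\E\sup_{t\le T}\|u\|_V^2<\infty$.

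\emph{Step 2: equation \eqref{eq:path} has at most one solution in $C([0,T];H)\cap L^2(0,T;V)$.} This is an $L^1$ argument in the spirit of \cite{BS}. Let $u,u'$ be two solutions, and put $w=u-u'$ and $a=\gamma(t/\var)(u^2+uu'+u'^2)\ge0$. Then $aw\in L^1((0,T)\times\T^d)$, and for every $k>0$,
\[
e^{kt}w(t)=\int_0^te^{ks}S(t-s)\bigl(kw-P_0(aw)\bigr)ds .
\]
Both $S(t)$ and $I-P_0$ are contractions on $L^1(\T^d)$. In particular,
\[
\|kw-P_0(aw)\|_{L^1}\le\|(k-a)w\|_{L^1}+\|aw\|_{L^1}=k\|w\|_{L^1}+2\|(a-k)^+w\|_{L^1}.
\]
Gronwall's lemma for $e^{kt}\|w(t)\|_{L^1}$ yields $\|w(t)\|_{L^1}\le2\int_0^t\|(a-k)^+w\|_{L^1}ds$. Letting $k\to\infty$ gives $w=0$, by dominated convergence.

\emph{Step 3: the fixed point.} For $v,v'\in\cV$ and $w=\Gamma v-\Gamma v'$, It\^o's formula, \eqref{eq:sign}, (H1) and (H2) give
\[
\E\int_0^Te^{-\beta t}\bigl(2\|w\|_V^2+(\beta-1)\|w\|^2\bigr)dt\le C\,\E\int_0^Te^{-\beta t}\|v-v'\|^2dt,
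\]
with $C$ independent of $\beta$. For $\beta>C+1$, the left side is the square of an equivalent norm on $\cV$ in which $\Gamma$ is a strict contraction. The fixed point is a regular solution. By Step 2, every solution with initial value $\xi$ is a fixed point of $\Gamma$, so there is no other.

\emph{Step 4: general initial values.} Any solution has $u(s)\in L^2(\Omega;V)$ for almost every $s$. By Step 3 it is therefore regular on $[s,T]$ for every $s>0$. Applying Lemma~\ref{lem:comp} on $[s,T]$ and letting $s\downarrow0$ proves \eqref{eq:lip} for all solutions, and with it uniqueness.

For $\xi\in L^2(\Omega,\cF_0;H)$, the solutions starting from the $\xi_n$ of \eqref{eq:dense} are Cauchy for $\|\cdot\|_{\cE_T}$. Along a subsequence, their paths converge almost surely in $C([0,T];H)\cap L^2(0,T;V)$, hence in $L^3((0,T)\times\T^d)$. So the cubic terms converge in $L^1$, and the limit satisfies the mild formula.

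Finally, $\xi$ is independent of the increments of $W$ after time $0$. The solution was built from these data as a limit of the iterates $\Gamma^k0$, using only Borel maps, stochastic integration and limits in probability. These operations preserve equality of joint laws with the data, which proves the last assertion.
\end{proof}

\end{document}
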